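\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\LL}[2]{\norm{#1}_{L^{#2}}}
\newcommand{\mult}[1]{\norm{#1}_{\mathrm m}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}

\title{Global well-posedness for the nonlocal Gross--Pitaevskii equation\\ without sign conditions on the potential}
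\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent\emph{We consider the nonlocal Gross--Pitaevskii equation with non-zero condition at infinity. In every dimension, we prove global well-posedness for real potentials with summable local H\"older norms of exponent larger than $1/2$, whatever the signs of the potential and of its Fourier transform. Even potentials may in addition have jumps and dipolar tails. In dimension one, all real even potentials with bounded Fourier transform are covered. For singular potentials in higher dimensions we weaken the known positivity conditions, and we show that an attractive mass-critical singularity can produce blow-up.}\\

\noindent{\bf Keywords} Nonlocal Gross--Pitaevskii equation; Hartree equation; Non-zero background; Global existence; Blow-up.\\

\noindent{\bf Mathematics Subject Classification} 35Q55; 35A01; 35B44; 35B45.
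\end{abstract}

\section{Introduction}
\subsection{The problem}
In the mean-field theory of Gross and Pitaevskii, a Bose gas is described by one wave function $u$, and the forces between the particles by a real potential $W$. If the gas fills the whole space and has density one at infinity, one is led to the Cauchy problem
\begin{equation}\label{NGP}\tag{NGP}
\left\{\begin{aligned}
i\partial_tu+\Delta u+u\,(W*(1-|u|^2))&=0\quad\text{on }\R^N\times\R,\\
u(0)&=u_0.
\end{aligned}\right.
\end{equation}
We impose the condition at infinity by looking for $u$ in $\phi+H^1(\R^N)$, where $\phi$ is a fixed complex-valued function with
\begin{equation}\label{phi}
\phi\in W^{1,\infty}(\R^N),\qquad\nabla\phi\in H^2(\R^N),\qquad|\phi|^2-1\in L^2(\R^N).
\end{equation}
For even $W$, the equation has the conserved energy
\[
E(u)=\frac12\int_{\R^N}|\nabla u|^2+\frac14\int_{\R^N}(W*(1-|u|^2))(1-|u|^2).
\]
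For solutions that vanish at infinity, conservation of mass gives global existence for every bounded $W$. Here $\LL{u-\phi}2$ is not conserved. An attractive interaction could draw an infinite mass from the background in finite time, and smoothness of $W$ does not obviously prevent it.

The case $W=\delta$ is globally well-posed for $N\le3$, see \cite{BS,gallo,gerard}, and for $N=4$, see \cite{KOPV}. The nonlocal problem was studied by de Laire \cite{dL}. Under a hypothesis $(\mathcal W_N)$ on the mapping properties of an even potential $W$, Theorem~1.2 in \cite{dL} gives global well-posedness in three situations: $\wh W\ge0$ and $N\ge2$; $W$ is a positive finite measure; $\wh W\ge\sigma>0$. In the last one, $\LL{u(t)-\phi}2$ grows at most linearly. The effect of a change of sign of $\wh W$ on global existence was left there as an open question, the motivating example being Berloff's potential \eqref{berloff} below.

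Later, Pecher \cite{pecher} treated data in $1+H^s(\R^3)$, $s>1/2$, for a class of potentials with $W\ge0$ or $\wh W\ge0$. De Laire and Mennuni \cite{dLM} covered one-dimensional potentials with $\wh W(\xi)\ge(1-\kappa\xi^2)_+$. Recently Athanassoulis \cite{ath} proved global well-posedness for $W=-\delta$ on the line, and for other local nonlinearities in dimension one. His paper also reviews the results obtained by integrability. We know of no global result for arbitrary data in dimension $N\ge2$ that is free of positivity assumptions.

\subsection{Main results}
Let $\M_{a,b}$ be the space of tempered distributions $W$ for which $h\mapsto W*h$ is bounded from $L^a(\R^N)$ to $L^b(\R^N)$, and let $p'$ be the exponent conjugate to $p$. For the local theory we assume that
\begin{equation}\label{H}\tag{H}
W\in\M_{2,2}\cap\M_{p,2}\cap\M_{p,p'}\quad\text{for some }p\in[1,2]\text{ with }p'>N/2.
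\end{equation}
If $N\le3$, this means only that $\wh W\in L^\infty$. In all dimensions it follows from $(\mathcal W_N)$, see Lemma~\ref{lem-H}.

Fix $\chi\in C_0^\infty((-1,1)^N)$, $\chi\ge0$, whose translates $\chi_j=\chi(\cdot-j)$, $j\in\Z^N$, have sum one. For a function $h$ we set
\[
[h]=\LL h\infty+\max_{1\le k\le N}\ \sup_{\tau\ne0}\ \esssup_{x\in\R^N}\Big(\frac1{|\tau|}\int_\R|h(x+(s+\tau)e_k)-h(x+se_k)|^2\,ds\Big)^{1/2}.
\]
This measures half a derivative along the coordinate lines, and it tolerates jumps. We use three classes of real-valued functions:
\begin{align*}
\A^\alpha&=\Big\{W:\ \textstyle\sum_j\norm{\chi_jW}_{C^{0,\alpha}}<\infty\Big\}\quad(0<\alpha\le1),\qquad
\B=\Big\{W:\ \textstyle\sum_j[\chi_jW]<\infty\Big\},\\
\K&=\Big\{W\in C^1:\ \wh W\in L^\infty,\ (1+|x|)^N|W|+(1+|x|)^{N+1}|\nabla W|\in L^\infty\Big\}.
\end{align*}
Note that $\A^\alpha\subset\B\subset L^1\cap L^\infty$ if $\alpha\ge1/2$. Finally, a real even finite measure $\mu$ is called \emph{stable} if
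\[
\int_{\R^N}(\mu*h)h\ge0\quad\text{for all nonnegative }h\in L^2(\R^N).
\]
This notion comes from statistical mechanics \cite{ruelle}; see \cite{LN} for its use in the stationary Gross--Pitaevskii problem. Every nonnegative even finite measure, including $0$, is stable.

\begin{teo}\label{global}
Let $W$ be a real-valued distribution satisfying \eqref{H}.
\begin{itemize}
\item[$(i)$] Suppose that one of the following conditions holds.
\begin{itemize}
\item[$(a)$] $N\ge1$ and $W\in\A^\alpha$ for some $\alpha>1/2$.
\item[$(b)$] $N\ge1$, $W$ is even and $W\in\B+\K$.
\item[$(c)$] $N=1$ and $W$ is even.
\item[$(d)$] $N=2$, $W$ is even and $\wh W\ge\wh\mu-\kappa(1+|\xi|^2)^{-1}$ a.e., for a stable measure $\mu$ and some $\kappa\ge0$.
\item[$(e)$] $N\ge1$, $W$ is even and $\wh W\ge\wh\mu$ a.e., for a stable measure $\mu$.
\end{itemize}
Then for each $w_0\in H^1(\R^N)$ there is exactly one $w\in C(\R,H^1(\R^N))$ such that $u=\phi+w$ solves \eqref{NGP} with $u_0=\phi+w_0$. It belongs to $C^1(\R,H^{-1}(\R^N))$, and $w_0\mapsto w$ is continuous from $H^1$ to $C(I,H^1)$ for every compact interval $I$. If $W$ is even, $E(u(t))$ is a constant $E_0$.
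\item[$(ii)$] In case $(a)$ there is a constant $C$, depending only on $W$ and $\phi$, such that
\begin{equation}\label{exp}
\LL{w(t)}2\le Ce^{C|t|}(1+\LL{w_0}2),\qquad t\in\R.
\end{equation}
With $C$ depending also on $w_0$, we have $\norm{w(t)}_{H^1}\le Ce^{C|t|}$ in cases $(c)$ and $(e)$, and $\norm{w(t)}_{H^1}\le\exp(Ce^{C|t|})$ in cases $(b)$ and $(d)$. If $W$ is even and $\wh W\ge0$, then in every dimension
\begin{equation}\label{linear}
\LL{w(t)}2\le\LL{w_0}2+\Big(\LL{\Delta\phi}2+2\LL\phi\infty\big(E_0\LL{\wh W}\infty\big)^{1/2}\Big)|t|.
\end{equation}
\end{itemize}
\end{teo}

Some comments are in order.
\begin{itemize}
\item Cases $(a)$, $(b)$ and $(c)$ involve no sign or smallness condition, and \eqref{H} is automatic in the first two. They answer the question of \cite{dL} for all even potentials in dimension one, and for regular potentials in all dimensions: the sign of $\wh W$ has no effect on global existence.
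\item In case $(a)$ the potential need not be even, and the proof does not use the energy.
\item Case $(e)$, with $\mu=0$ or $\mu=W$, together with \eqref{linear}, contains Theorem~1.2 in \cite{dL}.
\item Every $u_0\in H^1_{\rm loc}$ with $\nabla u_0\in L^2$ and $1-|u_0|^2\in L^2$ lies in $\phi+H^1$ for some $\phi$ as in \eqref{phi}, see \cite[Lemma~6.1]{dL}. So the theorem applies to all such data.
\end{itemize}

Since \eqref{exp} contains no derivative of the data, it also gives rough solutions.

\begin{cor}\label{cor-L2}
Let $N\ge1$ and $W\in\A^\alpha$, $\alpha>1/2$. Then \eqref{NGP} is globally well-posed in $\phi+L^2(\R^N)$, and \eqref{exp} holds.
\end{cor}

Case $(c)$ does not extend to any higher dimension.

\begin{teo}\label{blowup}
Let $W=-\delta$ if $N=2$, and $W(x)=-(|x|^{-2}-1)_+$ if $N\ge3$. Then $W$ satisfies \eqref{H}, and there is $u_0\in1+C_0^\infty(\R^N)$ for which the solution of \eqref{NGP} blows up in finite time.
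\end{teo}

For $N\ge3$ this potential belongs to $L^s$ for all $1\le s<N/2$. It is natural to ask whether \eqref{NGP} is globally well-posed for every even $W\in L^1\cap L^s$ with $s>N/2$. We do not settle this for $N\ge2$. For instance, in $\R^3$ we do not treat the attractive Yukawa potential, nor the sum of $\delta$ and an arbitrary smooth potential.

The main new tool is a linear estimate, Proposition~\ref{key}. Put $M=1+\LL w2^2$. For a smooth potential, the direct computation gives only $M'\le CM^{3/2}$, because of the interaction of $w$ with the background $\phi$. We fix a time interval of length $T$ and discard the unit cubes where the initial mass of $w$, or the time integral of its mass or of the potential, is large. There are at most $C(M(0)+T\sup M)$ such cubes. On them we count the background as a part of the perturbation, so that a real potential does not change the mass. On every other cube, $w$ stays bounded in $H^{-1/2}$ during the whole interval, although it may be large in $L^2$. Half a derivative of the potential then makes the interaction linear in $M$.

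Cases $(c)$--$(e)$ rest on another idea, which is to bound the displacement of mass by the time integral of $\LL{\nabla u}2$. On the line this idea is due to Athanassoulis \cite{ath}, who works with a primitive of $|u(t)|^2-|u_0|^2$, and case $(c)$ should be seen as the nonlocal counterpart of his result in $1+H^1(\R)$. Lemma~\ref{transport} gives a form of the idea that is valid in all dimensions.

\subsection{Examples}
\begin{enumerate}
\item[(i)] To fit the sound speed and the roton minimum of superfluid helium, Berloff \cite{berloff} introduced
\begin{equation}\label{berloff}
W(x)=(\alpha+\beta A^2|x|^2+\gamma A^4|x|^4)e^{-A^2|x|^2},\qquad x\in\R^3.
\end{equation}
For the physical parameters both $W$ and $\wh W$ take negative values, and the simulations in \cite{berloff} show a concentration of mass. Only local solutions were obtained in \cite{dL}. Case $(a)$ applies to every real Schwartz function. Hence all solutions are global, for all $A>0$ and $\alpha,\beta,\gamma\in\R$, and the mass in a ball grows at most exponentially.

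\item[(ii)] A bounded compactly supported function belongs to $\B$ if its variation along the coordinate lines is uniformly bounded. Thus $(b)$ covers the soft-core potential $c\,\mathbf 1_{\{|x|<R\}}$ for both signs of $c$, and all linear combinations of such steps.

\item[(iii)] Let $K(x)=(x_1^2+x_2^2-2x_3^2)|x|^{-5}$ be the dipolar kernel in $\R^3$. Its principal value has a bounded Fourier transform. Therefore $(1-\psi)K\in\K$ if $\psi\in C_0^\infty$ is real and equals one near the origin. It follows that $(b)$ covers $c_1\mathbf 1_{\{|x|<R\}}+c_2K\mathbf 1_{\{|x|>R\}}$ for all real $c_1,c_2$.

\item[(iv)] Let $N=2$, and let $G=K_0(|x|)/2\pi$ be the kernel of $(1-\Delta)^{-1}$. Consider $W=c\delta+W_1$, where $c\ge0$, $W_1\in L^1$ is even, and
\[
W_1(x)\ge-C\,(1+|\ln|x||)(1+|x|)^{-2-\beta}\quad\text{for some }\beta>0.
\]
If $\nu$ is a large multiple of $\delta+(1+|x|)^{-2-\beta/2}$, then $\mu=W+G*\nu$ is a nonnegative finite measure. So $(d)$ holds with $\kappa=\nu(\R^2)$. No regularity of $W_1$ is needed, and $W=-G$ is allowed.
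\end{enumerate}

Section~\ref{sec-pot} contains two lemmas on stable measures and on multipliers. In Section~\ref{sec-cons} we turn the hypotheses on $W$ into estimates. The local theory is in Section~\ref{sec-local}. Theorem~\ref{global} and Corollary~\ref{cor-L2} are proved in Section~\ref{sec-global}, and Theorem~\ref{blowup} in Section~\ref{sec-blow}.

\section{Stable measures and multipliers of $H^{1/2}$}\label{sec-pot}
We write $\omega(s)=\min\{s,s^2\}$ for $s\ge0$. This function is increasing, and
\begin{equation}\label{omega}
s\le1+\omega(s),\qquad\omega(s_1+s_2)\le2s_1+4s_2^2 .
\end{equation}

\begin{lema}\label{lem-stable}
Let $\mu$ be a stable measure, with total variation $\norm\mu$. If $h\in L^2$ and $h\ge-1$, then
\[
\int(\mu*h)h\ge-2\norm\mu\int\omega(|h|).
\]
\end{lema}
\begin{proof}
Write $h=h_1+h_2$ with $h_1=\min\{h,1\}$ and $h_2=(h-1)_+$. Since $\int(\mu*h_2)h_2\ge0$ and $|h_1|\le1$, the left-hand side is at least $-\norm\mu\int(h_1^2+2h_2)$. Finally $h_1^2+2h_2\le2\omega(|h|)$.
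\end{proof}

Let $\mult h$ be the norm of the operator $f\mapsto hf$ on $H^{1/2}(\R^N)$. By duality it is also its norm on $H^{-1/2}(\R^N)$. This norm is translation invariant and submultiplicative. We fix a standard nonnegative mollifier $\varrho_\ve$, supported in $B(0,\ve)$, and put $h^\ve=\varrho_\ve*h$. The proof of the next lemma uses the reduction to coordinate lines, as in \cite{strichartz}.

\begin{lema}\label{lem-mult}
\begin{itemize}
\item[$(i)$] If $1/2<\alpha\le1$, then $\mult h\le C_\alpha\norm h_{C^{0,\alpha}}$.
\item[$(ii)$] If $h$ is supported in a cube of side $2$, $0<\ve\le e^{-2}$ and $2\le s<\infty$, then
\[
\mult{h^\ve}\le C[h]\ln(1/\ve),\qquad\LL{h-h^\ve}1+\LL{h-h^\ve}s\le C[h]\,\ve^{1/s}.
\]
\end{itemize}
\end{lema}
\begin{proof}
By Plancherel's theorem, $\norm f_{H^{1/2}}^2$ is equivalent to
\[
\LL f2^2+\sum_{k=1}^N\int_{\R^N}\int_\R|f(x+\tau e_k)-f(x)|^2\,\frac{d\tau}{\tau^2}\,dx.
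\]
Hence
\begin{equation}\label{product}
\norm{hf}_{H^{1/2}}^2\le C\LL h\infty^2\norm f_{H^{1/2}}^2+C\sum_{k=1}^N\int\nu_k|f|^2,\qquad
\nu_k(x)=\int_\R|h(x+\tau e_k)-h(x)|^2\,\frac{d\tau}{\tau^2}.
\end{equation}
In $(i)$ we have $\nu_k\le C_\alpha\norm h_{C^{0,\alpha}}^2$, which gives the claim.

For $(ii)$, assume $[h]=1$, set $L=\ln(1/\ve)\ge2$, and form $\nu_k$ with $h^\ve$ in place of $h$. We have $[h^\ve]\le1$ and $|\nabla h^\ve|\le C/\ve$, and $h^\ve$ is supported in a cube of side $4$. So, on every line parallel to $e_k$,
\[
\nu_k\le\frac C\ve,\qquad\int_\R\nu_k\,dx_k\le C\int_\R\min\{\ve^{-2}\tau^2,|\tau|,1\}\frac{d\tau}{\tau^2}\le CL.
\]
Since $\ve^{-1/L}=e$, the norm of $\nu_k$ in $L^{L/(L-1)}(dx_k)$ is at most $CL$. In one variable, the Hausdorff--Young and H\"older inequalities give, for $n\ge4$,
\[
\norm f_{L^n(\R)}^2\le C\Big(\int_\R(1+|\xi|)^{-\frac n{n-2}}d\xi\Big)^{\frac{n-2}n}\norm f_{H^{1/2}(\R)}^2\le Cn\norm f_{H^{1/2}(\R)}^2.
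\]
We take $n=2L$, apply H\"older's inequality on each line, and integrate in the other variables. This yields $\int\nu_k|f|^2\le CL^2\norm f_{H^{1/2}}^2$, and \eqref{product} gives the first bound.

Next, $\LL{h(\cdot+\tau e_k)-h}2\le C|\tau|^{1/2}$ for each $k$, so $\LL{h-h^\ve}2\le C\ve^{1/2}$. The second bound follows because $|h-h^\ve|\le2$ and the support has bounded measure.
\end{proof}

\section{Some consequences of the assumptions on $W$}\label{sec-cons}

\begin{lema}\label{lem-H}
Condition \eqref{H} holds in each of the following cases: $W\in\B+\K$, with $p=1$; $W\in L^1\cap L^s$ with $s\ge1$ and $s>N/4$; $W$ satisfies the hypothesis $(\mathcal W_N)$ of \cite{dL}.
\end{lema}
\begin{proof}
In the first case $\wh W\in L^\infty$ and $W\in L^2\cap L^\infty$. In the second, we take $p'=2s$ and use Young's inequality.

Hypothesis $(\mathcal W_N)$ includes $W\in\M_{2,2}$, which suffices if $N\le3$. For $N\ge4$ it also gives $W\in\M_{p_1,q_1}\cap\M_{p_4,q_4}$, with $p_1,p_4<N/(N-2)$ and $q_1\le2\le N/2<q_4$, see \cite[Section~1.2]{dL}. The set of points $(1/a,1/b)$ such that $W\in\M_{a,b}$ is convex, contains $(1/2,1/2)$, and is invariant under $(x,y)\mapsto(1-y,1-x)$. It therefore contains a point $(x_1,1/2)$ between $(1/p_1,1/q_1)$ and $(1/p_4,1/q_4)$, and the midpoint $(x_2,1-x_2)$ between $(1/p_4,1/q_4)$ and its image. Both $x_1$ and $x_2$ exceed $1-2/N\ge1/2$. We take $1/p=\min\{x_1,x_2\}$.
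\end{proof}

With $p$ as in \eqref{H}, we set $r=2p$ and
\[
X=L^2\cap L^r,\quad X'=L^2+L^{r'},\quad Y=L^2+L^p,\quad Y'=L^2\cap L^{p'},\quad Z=L^\infty+X.
\]
Then $H^1\hookrightarrow X\hookrightarrow Z$ and $X'\hookrightarrow H^{-1}$. By H\"older's inequality, \eqref{H} and the identity $\M_{p,2}=\M_{2,p'}$,
\begin{equation}\label{holder}
\norm{h_1h_2}_Y\le C\norm{h_1}_X\norm{h_2}_Z,\qquad\norm{W*h}_{Y'}\le C\norm h_Y,\qquad\norm{h_1h_2}_{X'}\le C\norm{h_1}_{Y'}\norm{h_2}_Z.
\end{equation}
For $u=\phi+w$ with $w\in H^1$ we always write
\[
\eta=|u|^2-1=\eta_1+|w|^2,\qquad\eta_1=|\phi|^2-1+2\Re(\bar\phi w),\qquad V=W*\eta,\qquad g=|u|-1.
\]
Thus \eqref{NGP} reads $i\partial_tu+\Delta u=Vu$. We have $\LL{\eta_1}2\le C(1+\LL w2)$, $g\in H^1$, $|\nabla g|\le|\nabla u|$ and $\eta=2g+g^2\in Y$. With $Q_j=j+[0,1)^N$ we define
\begin{equation}\label{S}
b_j=\int_{Q_j}g^2,\qquad S(u)=\sum_{j\in\Z^N}\big(b_j+b_j^{1+2/N}\big).
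\end{equation}
In cases $(c)$--$(e)$, this quantity controls the negative part of the potential energy.

\begin{lema}\label{lem-energy}
Let $\ell(s)=1$ in cases $(c)$ and $(e)$ of Theorem~\ref{global}, and $\ell(s)=\ln(e+s)$ in case $(d)$. Then for all $u\in\phi+H^1$,
\[
-\int V\eta\le\LL{\nabla u}2^2+C\,S(u)\,\ell(S(u)).
\]
\end{lema}
\begin{proof}
Write $S=S(u)$. Considering $|g|\le1$ and $g>1$ separately, we see that $\omega(|\eta|)\le9g^2$.

In case $(e)$, the functions $h_n=\min\{\eta,n\}$, $n\ge3$, belong to $L^2$. They converge to $\eta$ in $Y$, since $0\le\eta-h_n\le3g^2\in L^p$. By Plancherel's theorem and Lemma~\ref{lem-stable},
\[
\int(W*h_n)h_n\ge\int(\mu*h_n)h_n\ge-18\norm\mu S,
\]
and we let $n\to\infty$.

In case $(c)$, $-\int V\eta\le C\LL\eta2^2\le C\int(g^2+g^4)$. From $\sup_{Q_j}g^2\le b_j+2b_j^{1/2}\norm{g'}_{L^2(Q_j)}$ we get
\[
\int_{Q_j}g^4\le b_j^2+\ve^{-1}b_j^3+\ve\norm{g'}_{L^2(Q_j)}^2 .
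\]
We sum over $j$, use $b_j^2\le b_j+b_j^3$, and take $\ve$ small.

In case $(d)$ we have $\eta\in L^2$. Let $G$ be the kernel of $(1-\Delta)^{-1}$. By Lemma~\ref{lem-stable} and $0\le\wh G\le1$,
\[
-\int V\eta\le CS+\kappa\int(G*\eta)\eta\le CS+2\kappa\iint G(x-y)g(x)^2g(y)^2\,dx\,dy.
\]
Recall that $0<G(x)\le C\ln(2+1/|x|)e^{-|x|/2}$. Let $0<\ve\le1/2$. By the Young and Gagliardo--Nirenberg inequalities, the region $|x-y|\le\ve$ contributes at most $C\ve\LL g4^4\le C\ve S\LL{\nabla u}2^2$. The remaining region contributes at most
\[
C\ln(1/\ve)\sum_{j,k}e^{-|j-k|/2}b_jb_k\le C\ln(1/\ve)\sum_jb_j^2\le CS\ln(1/\ve).
\]
We choose $\ve=c/(e+S)$ with $c$ small.
\end{proof}

We turn to cases $(a)$ and $(b)$. Fix a real $\wt\chi\in C_0^\infty((-2,2)^N)$ equal to one on $[-1,1]^N$, put $\wt\chi_j=\wt\chi(\cdot-j)$, and define
\[
v_j(U)=\mult{\wt\chi_jU},\qquad j\in\Z^N.
\]

\begin{lema}\label{lem-V}
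Let $w\in H^1$ and $1+\LL w2^2\le M$. The following bounds hold with $C$ independent of $w$, $M$ and $\ve$.
\begin{itemize}
\item[$(i)$] If $W\in\A^\alpha$ with $\alpha>1/2$, then $\sum_j\omega(v_j(V))\le CM$.
\item[$(ii)$] Let $W_1\in\B$, $W_2\in\K$, $0<\ve\le\min\{e^{-2},M^{-1}\}$ and $\Lambda=\ln(1/\ve)$. Then $U=(W_1^\ve+W_2)*\eta$ satisfies $\sum_j\omega(v_j(U)/\Lambda)\le CM$.
\end{itemize}
\end{lema}
\begin{proof}
Call a nonnegative sequence \emph{admissible} if it is bounded by the sum of a sequence with $\ell^1$ norm at most $CM$ and a sequence with $\ell^2$ norm at most $CM^{1/2}$. By \eqref{omega}, it suffices to show that $v_j(V)$, respectively $v_j(U)/\Lambda$, is admissible. The sequence
\[
\norm\eta_{L^1(Q_k)}\le\norm w_{L^2(Q_k)}^2+\norm{\eta_1}_{L^2(Q_k)}
\]
is admissible, and so is its convolution with any nonnegative sequence of $\ell^1$ norm at most $C$.

Suppose that $H=\sum_lH_l$, where $H_l$ is supported in $l+[-2,2]^N$. We write $\wt\chi_j(H*\eta)=\int\eta(y)\,\wt\chi_jH(\cdot-y)\,dy$ and use the translation invariance of the multiplier norm. This gives
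\[
v_j(H*\eta)\le C\sum_k\beta_{j-k}\norm\eta_{L^1(Q_k)},\qquad\beta_n=\sum_{|l-n|_\infty\le5}\mult{H_l}.
\]
With $H_l=\chi_lW$, Lemma~\ref{lem-mult}-$(i)$ proves $(i)$. With $H_l=(\chi_lW_1)^\ve$, Lemma~\ref{lem-mult}-$(ii)$ shows that $v_j(W_1^\ve*\eta)/\Lambda$ is admissible.

For the terms with $W_2$, we bound $v_j$ by the $W^{1,\infty}$ norm on $j+[-2,2]^N$, using Lemma~\ref{lem-mult}-$(i)$. First,
\[
v_j(W_2*|w|^2)\le C\sum_k(1+|j-k|)^{-N}\norm w_{L^2(Q_k)}^2 .
\]
The terms with $|j-k|\le1/\ve$ form a sequence of $\ell^1$ norm at most $C\Lambda M$. The others form a sequence of $\ell^2$ norm at most $C\ve^{N/2}M\le CM^{1/2}$. Second, the supremum of a function on a cube is controlled by its $L^2$ norm and the supremum of its gradient, so
\[
v_j(W_2*\eta_1)\le C\norm{W_2*\eta_1}_{L^2(j+[-2,2]^N)}+C\sum_k(1+|j-k|)^{-N-1}\norm{\eta_1}_{L^2(Q_k)}.
\]
Since $\wh W_2$ is bounded, this sequence has $\ell^2$ norm at most $C\LL{\eta_1}2\le CM^{1/2}$.
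\end{proof}

\section{Local existence}\label{sec-local}
In terms of $w$, the problem is
\begin{equation}\label{eq-w}
i\partial_tw+\Delta w+f(w)=0,\quad w(0)=w_0,\qquad f(w)=\Delta\phi-Vu.
\end{equation}
Under $(\mathcal W_N)$, the local theory is Theorem~1.10 in \cite{dL}. Since we only assume \eqref{H}, we give the argument, which is the usual one based on Strichartz estimates \cite{cazenave}. Let $q=4p'/N\in(2,\infty]$, so that $(q,r)$ is a Strichartz pair.

\begin{prop}\label{local}
Let $W$ be real-valued and satisfy \eqref{H}. For each $w_0\in H^1$, problem \eqref{eq-w} has a unique maximal solution $w\in C(I,H^1)\cap C^1(I,H^{-1})$, $I=(-T_{\min},T_{\max})$. At a finite endpoint of $I$, $\norm{w(t)}_{H^1}$ tends to infinity. On every compact interval $J\subset I$, we have $\nabla w\in L^q(J,X)$ and $f(w)\in L^q(J,L^2)$, and $w$ depends continuously on $w_0$ in $C(J,H^1)$. If $W$ is even, the energy is conserved.
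\end{prop}
\begin{proof}
We have $\nabla\phi\in X$ and
\[
\nabla f(w)=\nabla\Delta\phi-2\big(W*\Re(\bar u\nabla u)\big)u-V\nabla u.
\]
By \eqref{holder}, for $w,w_1,w_2$ in the ball of radius $R$ of $X$,
\begin{align}
\norm{f(w_1)-f(w_2)}_{X'}&\le C_R\norm{w_1-w_2}_X,\label{f1}\\
\norm{f(w)}_{X'}+\norm{\nabla f(w)}_{X'}&\le C_R(1+\norm{\nabla w}_X),\label{f2}\\
\norm{\nabla f(w_1)-\nabla f(w_2)}_{X'}&\le C_R\big(\norm{\nabla(w_1-w_2)}_X+(1+\norm{\nabla w_2}_X)\norm{w_1-w_2}_X\big).\label{f3}
\end{align}
On $[-T,T]$, $T\le1$, the Strichartz estimates and H\"older's inequality in time give
\[
\Big\|e^{it\Delta}w_0+i\int_0^te^{i(t-s)\Delta}F(s)\,ds\Big\|_{L^\infty L^2\cap L^qX}\le C\LL{w_0}2+CT^{1-2/q}\norm F_{L^qX'}.
\]
Hence the Duhamel map is a contraction on a ball of $\{w\in C([-T,T],H^1):\nabla w\in L^qX\}$, with its natural norm, for some $T$ depending only on $\norm{w_0}_{H^1}$. The fixed point is a Lipschitz function of $w_0$ on bounded sets. The same estimate and \eqref{f1} give uniqueness in $C([-T,T],H^1)$. Iteration gives the maximal solution, the blow-up alternative and the continuous dependence. By \eqref{f1}, $w\in C^1(I,H^{-1})$. Since $X'\hookrightarrow H^{-1}$,
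\begin{equation}\label{XL2}
\LL h2\le C(\norm h_{X'}+\norm{\nabla h}_{X'}),
\end{equation}
so \eqref{f2} gives $f(w)\in L^q(J,L^2)$.

Let $W$ be even. By \eqref{holder}, $w\mapsto E(\phi+w)$ is $C^1$ on $H^1$, with derivative $-\Delta w-f(w)$ for the real $L^2$ pairing. Put $d_\ve=(f(w))^\ve-f(w^\ve)$. Since $\partial_tw^\ve=i(\Delta w^\ve+(f(w))^\ve)$,
\[
\Big|\frac d{dt}E(\phi+w^\ve)\Big|=\big|\big\langle d_\ve,i(\Delta w^\ve+(f(w))^\ve)\big\rangle\big|\le C\norm{\nabla d_\ve}_{X'}\norm{\nabla w}_X+\LL{d_\ve}2\LL{f(w)}2.
\]
By \eqref{f1}--\eqref{XL2}, the right-hand side tends to zero with $\ve$ for a.e.\ $t\in J$, and it is bounded by the integrable function $C(1+\norm{\nabla w}_X)^2$. Hence the energy is constant.
\end{proof}

We record two consequences of the equation, for $0\le t<T_{\max}$. Pairing it with $iw$, and using that $V$ is real, we get
\begin{equation}\label{L2}
\LL{w(t)}2\le\LL{w_0}2+\int_0^t\big(\LL{\Delta\phi}2+\LL\phi\infty\LL{V(s)}2\big)\,ds.
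\end{equation}
If $\psi$ is real, Lipschitz and compactly supported, pairing it with $i\psi^2u$ gives $\frac d{dt}\LL{\psi u}2^2=4\int\psi\nabla\psi\cdot\Im(\bar u\nabla u)$. Therefore
\begin{equation}\label{flux}
\big|\LL{\psi u(t)}2-\LL{\psi u_0}2\big|\le2\int_0^t\LL{\nabla\psi\cdot\nabla u(s)}2\,ds.
\end{equation}

\section{Global existence}\label{sec-global}
By Proposition~\ref{local}, it remains to estimate $\norm{w(t)}_{H^1}$ on the maximal interval. We consider $t\ge0$ only, since $\bar u(-t)$ is also a solution, with background $\bar\phi$.

\subsection{Regular potentials of arbitrary sign}
The point of the next estimate is that large values of the potential enter only through their first power.

\begin{prop}\label{key}
Let $\Lambda\ge1$ and $0<T\le1/\Lambda$. Let $U\in C([0,T],L^2\cap L^\infty)$ be real-valued, let $F\in C([0,T],L^2)$, and let $w\in C([0,T],H^1)$ solve
\[
i\partial_tw+\Delta w=U(\phi+w)+F.
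\]
Suppose that
\[
\LL{w(t)}2^2+\LL{F(t)}2^2+\sum_j\omega\big(v_j(U(t))/\Lambda\big)\le M,\qquad0\le t\le T.
\]
Then, with $C$ depending only on $N$ and $\phi$,
\[
\LL{w(t)}2^2\le C\big(\LL{w(0)}2^2+\Lambda TM\big),\qquad0\le t\le T.
\]
\end{prop}
\begin{proof}
The equation shows that $w\in C^1([0,T],H^{-1})$, which justifies the differentiations below. Put $Q_j^*=j+[-1,1]^N$, $v_j(t)=v_j(U(t))$ and
\[
s_j(t)=\norm{w(t)}_{L^2(Q_j^*)}^2+\norm{F(t)}_{L^2(Q_j^*)}^2+\omega(v_j(t)/\Lambda).
\]
These functions are lower semicontinuous, hence measurable. We have $\sum_js_j\le CM$, and $v_j\le\Lambda(1+s_j)$ by \eqref{omega}. We call $j$ \emph{good} if
\begin{equation}\label{good}
\norm{w(0)}_{L^2(Q_j^*)}^2+\Lambda\int_0^Ts_j(t)\,dt\le1,
\end{equation}
and \emph{bad} otherwise. This partition does not depend on $t$. The number $n$ of bad indices satisfies
\begin{equation}\label{n}
n\le C\big(\LL{w(0)}2^2+\Lambda TM\big).
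\end{equation}

\emph{Step 1: the good cubes.} The function $w_j=\chi_jw$ solves
\[
i\partial_tw_j+\Delta w_j=(\wt\chi_jU)(w_j+\chi_j\phi)+R_j,\qquad R_j=\chi_jF+2\dv(w\nabla\chi_j)-w\Delta\chi_j.
\]
Here $\norm{R_j}_{H^{-1}}\le Cs_j^{1/2}$. Let $y_j=\norm{w_j}_{H^{-1/2}}$. We pair the equation with $i(1-\Delta)^{-1/2}w_j$, whose norm is $y_j$ in $H^{1/2}$ and $\LL{w_j}2\le s_j^{1/2}$ in $H^1$. The Laplacian does not contribute, and we obtain
\[
\frac d{dt}y_j^2\le2v_j(y_j+C)y_j+Cs_j\le C\Lambda(1+s_j)(1+y_j^2).
\]
If $j$ is good, then \eqref{good}, the condition $\Lambda T\le1$ and Gronwall's lemma give $y_j\le C$ on $[0,T]$. It follows that
\begin{equation}\label{vy}
v_j(t)y_j(t)\le C\Lambda s_j(t)\qquad\text{for good $j$ and }0\le t\le T.
\end{equation}
Indeed, if $v_j\ge\Lambda$, then $v_j=\Lambda\omega(v_j/\Lambda)\le\Lambda s_j$. If $v_j<\Lambda$, then $v_jy_j\le\Lambda((v_j/\Lambda)^2+y_j^2)\le\Lambda s_j$.

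\emph{Step 2: removing the background on the bad cubes.} Set
\[
\zeta=\sum_{j\text{ bad}}\chi_j,\qquad z=w+\zeta\phi.
\]
By \eqref{phi} and the bounded overlap of the supports, $\LL{\zeta\phi}2^2+\LL{\Delta(\zeta\phi)}2^2\le Cn$. Moreover
\[
i\partial_tz+\Delta z=Uz+(1-\zeta)U\phi+F+\Delta(\zeta\phi).
\]
Since $U$ is real and $\Im(\phi\bar z)=\Im(\phi\bar w)$,
\[
\frac12\frac d{dt}\LL z2^2=\sum_{j\text{ good}}\Im\int U\phi\,\bar w_j+\Im\int(F+\Delta(\zeta\phi))\bar z.
\]
The last integral is at most $C(M+n)$ in modulus. For good $j$, \eqref{vy} gives
\[
\Big|\int U\phi\,\bar w_j\Big|\le\norm{(\wt\chi_jU)(\wt\chi_j\phi)}_{H^{1/2}}\,y_j\le Cv_jy_j\le C\Lambda s_j.
\]
Hence $\frac d{dt}\LL z2^2\le C(\Lambda M+n)$. We integrate, recall that $T\le1$ and $\LL{z-w}2^2\le Cn$, and conclude by \eqref{n}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{global} in cases $(a)$ and $(b)$]
Let $m(t)=2+\LL{w(t)}2^2$ and $s=N+2$. For $M\ge2$ we put $\Lambda(M)=1$ in case $(a)$, and $\Lambda(M)=2s\ln M$ in case $(b)$. We claim that there is $C_1\ge1$ with the following property. If $m\le M$ on $[t_0,t_0+T]\subset[0,T_{\max})$ and $T\le1/\Lambda(M)$, then
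\begin{equation}\label{step}
m(t)\le C_1\big(m(t_0)+\Lambda(M)TM\big),\qquad t_0\le t\le t_0+T.
\end{equation}

In case $(a)$ this follows from Lemma~\ref{lem-V}-$(i)$ and Proposition~\ref{key}, applied with $U=V$, $F=-\Delta\phi$ and $CM$ in place of $M$. The constant $C_1$ depends only on $W$ and $\phi$.

In case $(b)$ we let the constants depend on $E_0$. We have $\norm\eta_{L^1+L^2}\le Cm$, and \eqref{H} holds with $p=1$. So $|\int V\eta|\le Cm^2$, and conservation of energy gives
\begin{equation}\label{H1m}
\norm{w(t)}_{H^1}\le Cm(t).
\end{equation}
Write $W=W_1+W_2$ with $W_1\in\B$ and $W_2\in\K$, and choose $\ve=M^{-2s}$. Then $w$ solves the equation of Proposition~\ref{key} with
\[
U=(W_1^\ve+W_2)*\eta,\qquad F=\big((W_1-W_1^\ve)*\eta\big)(\phi+w)-\Delta\phi.
\]
Summing Lemma~\ref{lem-mult}-$(ii)$ over the functions $\chi_lW_1$, we get $\norm{W_1-W_1^\ve}_{L^1\cap L^s}\le CM^{-2}$. By Young's inequality, the norm of $(W_1-W_1^\ve)*\eta$ in $L^2\cap L^s$ is at most $CM^{-1}$. Since $H^1\hookrightarrow L^{2s/(s-2)}=L^{2+4/N}$, \eqref{H1m} shows that $\LL F2\le C$. Now \eqref{step} follows from Lemma~\ref{lem-V}-$(ii)$ and Proposition~\ref{key}.

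We iterate the claim. Set
\[
M_n=(4C_1)^nm(0),\qquad t_n=\sum_{k=1}^n\frac1{4C_1\Lambda(M_k)}.
\]
Suppose that $t_{n-1}<T_{\max}$ and $m(t_{n-1})\le M_{n-1}$. On any interval $[t_{n-1},t]$ with $t\le t_n$ on which $m\le M_n$, \eqref{step} improves this bound to $m\le M_n/2$. By continuity and induction, $m\le M_n$ on $[0,t_n]\cap[0,T_{\max})$ for every $n$.

In case $(a)$, $t_n=n/(4C_1)$, which gives \eqref{exp} on $[0,T_{\max})$. With $p=1$ we have $X=X'=L^2$. So \eqref{f2}, Duhamel's formula and Gronwall's lemma bound $\LL{\nabla w}2$ on bounded time intervals, and $T_{\max}=\infty$.

In case $(b)$, $\Lambda(M_k)\le Ck$, so $t_n\ge c\ln(1+n)$, with constants depending on $w_0$. Thus $m(t)\le\exp(Ce^{Ct})$, and \eqref{H1m} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-L2}]
By \eqref{f1} with $p=1$, the map $f:L^2\to L^2$ is Lipschitz on bounded sets. Approximate $w_0\in L^2$ by data in $H^1$. By \eqref{exp}, the solutions are bounded in $C([-T,T],L^2)$ for every $T$. By Duhamel's formula and Gronwall's lemma, they form a Cauchy sequence in that space. The limit solves \eqref{eq-w} and satisfies \eqref{exp}. The same Gronwall argument gives uniqueness in $C([-T,T],L^2)$ and continuous dependence.
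\end{proof}

\subsection{Singular potentials}
To collect a mass $m$ in a unit cube, the flow has to move it over a distance of order $m^{1/N}$. This explains the exponent $1+2/N$ in \eqref{S}.

\begin{lema}\label{transport}
Let $u=\phi+w$ be given by Proposition~\ref{local}, and set
\[
D(t)=1+\int_0^t\LL{\nabla u(s)}2\,ds,\qquad P(t)=D(t)+\LL{\nabla u(t)}2.
\]
Then $S(u(t))\le CD(t)P(t)$ for $0\le t<T_{\max}$, where $C$ depends only on $u_0$.
\end{lema}
\begin{proof}
We first bound $\sum_jb_j=\LL g2^2$. Fix a real $\psi\in C_0^\infty$ with $\LL\psi2=1$. For $0<R\le1$ let
\[
\psi_R(x)=R^{-N/2}\psi(x/R),\qquad A(t,y)=\LL{\psi_R(\cdot-y)u(t)}2.
\]
We have $|A(t,y)-|u(y,t)||^2\le\int\psi_R(x)^2|u(y+x,t)-u(y,t)|^2dx$. Integrating in $y$,
\[
\LL{A(t)-|u(t)|}2\le CR\LL{\nabla u(t)}2.
\]
On the other hand, \eqref{flux} and Minkowski's inequality give $\LL{A(t)-A(0)}2\le2\LL{\nabla\psi_R}2D(t)$. Hence
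\[
\LL{g(t)}2\le C+CRP(t)+CD(t)/R.
\]
The choice $R^2=D(t)/P(t)$ yields $\sum_jb_j\le CD(t)P(t)$.

Next we treat the cubes with a large mass at time $t$. There is $C_0\ge1$ such that $\int_{B(y,R)}|u_0|^2\le C_0R^N$ for all $y$ and all $R\ge1$. Define $m_j$ and $R_j$ by
\[
m_j=\int_{Q_j}|u(t)|^2=16C_0R_j^N,
\]
and let $J=\{j:R_j\ge2\sqrt N\}$. This set is finite, because $m_j\to1$ as $|j|\to\infty$. Put $\Sigma^2=\sum_{j\in J}m_jR_j^2$. If $J$ is not empty, consider the $1$-Lipschitz function
\[
\Psi(x)=\max_{j\in J}\,(R_j-|x-j|)_+.
\]
For $j\in J$ we have $\Psi\ge R_j/2$ on $Q_j$. Therefore
\[
\LL{\Psi u(t)}2\ge\frac\Sigma2,\qquad\LL{\Psi u_0}2^2\le\sum_{j\in J}C_0R_j^{N+2}=\frac{\Sigma^2}{16}.
\]
By \eqref{flux}, $\Sigma\le8D(t)$, that is, $\sum_{j\in J}m_j^{1+2/N}\le CD(t)^2$. Finally $b_j\le m_j+1$. So $b_j\le2m_j$ for $j\in J$, while $b_j\le C$, and thus $b_j^{1+2/N}\le Cb_j$, for $j\notin J$. Since $D\le P$, the lemma follows.
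\end{proof}

\begin{proof}[Proof of Theorem~\ref{global} in cases $(c)$, $(d)$ and $(e)$]
By conservation of energy and Lemma~\ref{lem-energy},
\[
2\LL{\nabla u}2^2=4E_0-\int V\eta\le4E_0+\LL{\nabla u}2^2+CS(u)\ell(S(u)).
\]
Since $1\le D\le P$, Lemma~\ref{transport} gives $P^2\le CDP\ell(P)$, that is, $P\le CD\ell(P)$. As $\ell(P)\le CP^{1/2}$, this implies $P\le CD^2$, and then
\[
D'\le P\le CD\ell(D).
\]
Hence $P(t)\le Ce^{Ct}$ in cases $(c)$ and $(e)$, and $P(t)\le\exp(Ce^{Ct})$ in case $(d)$. By Lemma~\ref{transport} again, $\norm g_{H^1}\le CP$. Therefore
\[
\LL V2\le C\norm\eta_Y\le C(\LL g2+\LL gr^2)\le CP^2.
\]
Together with \eqref{L2} and $\LL{\nabla w}2\le P+\LL{\nabla\phi}2$, this gives the stated bounds for $\norm{w(t)}_{H^1}$. In particular $T_{\max}=\infty$.

It remains to prove \eqref{linear}. As in \cite{BV,dL}, we use \eqref{L2}, but we estimate $V$ without estimating $\eta$. If $\wh W\ge0$, Plancherel's theorem gives
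\[
\LL{W*h}2^2\le\LL{\wh W}\infty\int(W*h)h
\]
for real $h\in L^2$, and by density for real $h\in Y$. Thus $\LL{V(t)}2^2\le4E_0\LL{\wh W}\infty$, and \eqref{linear} follows.
\end{proof}

\section{Blow-up in finite time}\label{sec-blow}
We adapt the localized virial argument of Ogawa and Tsutsumi \cite{OT}. In place of conservation of mass, we remove the background near the origin, as in Step~2 of the proof of Proposition~\ref{key}.

\begin{proof}[Proof of Theorem~\ref{blowup}]
Condition \eqref{H} is clear for $N=2$, and follows from Lemma~\ref{lem-H} for $N\ge3$. We take $\phi=1$ and $w_0(x)=\lambda^{N/2}\psi(\lambda x)$, where $\lambda\ge1$ and $\psi\in C_0^\infty$ is radial and nonnegative. At $t=0$ we have $\eta\ge w_0^2$. So
\[
4E_0\le\lambda^2\big(2\LL{\nabla\psi}2^2-\Pi\big)+\LL\psi2^4,
\]
where $\Pi=\int\psi^4$ if $N=2$, and $\Pi=\iint|x-y|^{-2}\psi(x)^2\psi(y)^2\,dx\,dy$ if $N\ge3$. We fix $\psi$ so large that the bracket is negative. Then $E_0\to-\infty$ as $\lambda\to\infty$, while $\LL{w_0}2=\LL\psi2$. By uniqueness, the solution is radial.

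Fix $\zeta\in C_0^\infty$ with $0\le\zeta\le1$ and $\zeta=1$ on $B(0,2)$. Let $B=\LL\psi2+2\LL\zeta2+2$. Assume that $T_{\max}=\infty$, and let $\tau\in(0,\infty]$ be the first time at which $\LL w2=B$. We work on $[0,\tau)$. All constants below are independent of $\lambda$.

\emph{Step 1: the weight.} Choose a radial function $a\in C_0^\infty(\R^N)$, $a\ge0$, whose profile $a(\rho)$ equals $\rho^2$ on $[0,1]$, with $a''$ nonincreasing on $[1,2]$ and $a''\le1$ on $[2,\infty)$. To obtain it, one bends $\rho^2$ to a positive constant and then cuts off slowly. The function $\theta=\min\{2-a'',1\}$ is nondecreasing, vanishes on $[0,1]$ and equals one on $[2,\infty)$. We have
\[
\theta\le2-a''\le C\theta,\qquad0\le2-\frac{a'(\rho)}\rho=\frac1\rho\int_0^\rho(2-a'')\le C\theta(\rho).
\]
Thus $0\le2\,\mathrm{Id}-\nabla^2a(x)\le C\theta(|x|)\,\mathrm{Id}$. Put $\sigma(t)=\LL{\theta^{1/2}\nabla w(t)}2$. For $\rho\ge1$, the monotonicity of $\theta$ gives $\theta(\rho)|w(\rho)|^2\le2\int_\rho^\infty\theta|w||\partial_sw|\,s^{N-1}ds$. Hence
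\begin{equation}\label{radial}
\LL{\theta|w|^2}\infty\le C\sigma.
\end{equation}

\emph{Step 2: the virial inequality.} Let $\mathcal I(t)=\int a|u(t)|^2\ge0$. Then $\mathcal I'=2\int\nabla a\cdot\Im(\bar u\nabla u)$ is locally absolutely continuous, and for a.e.\ $t$
\[
\mathcal I''=4\int a''|\nabla u|^2-\int|u|^2\Delta^2a+2\int V\Delta a+\mathcal J,\qquad\mathcal J=2\int V\dv(\eta\nabla a).
\]
This is the usual virial identity for radial solutions. It follows by mollifying the equation, since $Vu\in L^2_{\rm loc}(I,L^2)$ by Proposition~\ref{local}. The second and third terms are bounded, because $\eta$ is bounded in $L^1+L^2$ and $W*\Delta a$ is bounded with compact support.

If $N=2$, an integration by parts gives
\[
\mathcal J=-\int\eta^2\Delta a=4\int V\eta+\int(4-\Delta a)\eta^2.
\]
If $N\ge3$, define $\Theta$ by $(\nabla a(x)-\nabla a(y))\cdot(x-y)=(2-\Theta(x,y))|x-y|^2$. By Step~1, $0\le\Theta\le C(\theta(|x|)+\theta(|y|))$. We replace $W$ by the Lipschitz function $\max\{W,-n\}$ in $\mathcal J$, integrate by parts, symmetrize, and let $n\to\infty$. Dominated convergence applies because $\eta,\nabla\eta\in Y$ for a.e.\ $t$. We obtain
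\begin{align*}
\mathcal J&=-2\iint_{|x-y|<1}\frac{2-\Theta(x,y)}{|x-y|^2}\,\eta(x)\eta(y)\,dx\,dy\\
&=4\int V\eta+\iint_{|x-y|<1}\Big(\frac{2\Theta(x,y)}{|x-y|^2}-4\Big)\eta(x)\eta(y)\,dx\,dy.
\end{align*}
In both cases
\[
\mathcal J\le4\int V\eta+C+C\int\theta|\eta|\,(\Gamma*|\eta|),
\]
where $\Gamma$ is the finite measure $\delta$, respectively $|x|^{-2}\mathbf 1_{\{|x|<1\}}$. We insert $|\eta|\le3\min\{|w|,1\}+3|w|^2$ in the last integral. The terms containing $\min\{|w|,1\}$ are at most $C\LL w2^2$. The remaining one is at most $C\sigma$, by \eqref{radial}. Since $16E_0=8\LL{\nabla u}2^2+4\int V\eta$, we arrive at
\[
\mathcal I''\le16E_0-4\sigma^2+C(1+\sigma)\le16E_0-\sigma^2+C.
\]
We have $\mathcal I(0)\le C$, and $\mathcal I'(0)=0$ because $u_0$ is real. For large $\lambda$, two integrations and the inequality $\mathcal I\ge0$ yield
\begin{equation}\label{tau}
\tau\le C|E_0|^{-1/2},\qquad\int_0^\tau(\tau-t)\sigma(t)^2\,dt\le C.
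\end{equation}

\emph{Step 3: the mass.} The function $z=w+\zeta$ solves $i\partial_tz+\Delta z=Vz+(1-\zeta)V+\Delta\zeta$, and $\Im z=\Im w$. We use $|V|\le|W|*(2|w|+|w|^2)$. By \eqref{radial}, $|w|\le C\sigma^{1/2}$ for $|x|\ge2$. Therefore
\[
\frac d{dt}\LL z2^2\le2\int_{|x|\ge2}|V||w|+C\le C(1+\sigma^{1/2}).
\]
By H\"older's inequality and \eqref{tau},
\[
\int_0^\tau\sigma^{1/2}\,dt\le\Big(\int_0^\tau(\tau-t)\sigma^2\,dt\Big)^{1/4}\Big(\int_0^\tau(\tau-t)^{-1/3}\,dt\Big)^{3/4}\le C\tau^{1/2}.
\]
Since $\tau\to0$ as $\lambda\to\infty$, we get $\LL{z(\tau)}2\le\LL{z(0)}2+1$ for large $\lambda$. Then $\LL{w(\tau)}2\le B-1$, which contradicts the definition of $\tau$. Hence $T_{\max}<\infty$.
\end{proof}

\end{document}
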